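\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sob}{\mathsf H^1_0(D)}

\begin{document}

\title[Gaussian eigenvalue fluctuations]{A short proof of Gaussian eigenvalue fluctuations for lattice Anderson Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Schr\"odinger operator with independent bounded random potential on a lattice approximation, of mesh $\epsilon$, to a bounded open set $D\subset\R^d$. Biskup, Fukushima and K\"onig proved that the eigenvalues whose continuum limits are simple obey a joint central limit theorem around their means. We give a short, self-contained proof in every dimension. The sum of the $k$ lowest eigenvalues is concave in the potential, and stays concave when its expected linear part is subtracted. One application of the Efron--Stein inequality shows that the difference has negligible variance, so the theorem reduces to the central limit theorem for independent summands. No martingales, perturbation theory or exponential bounds are used, and the boundary of $D$ can be arbitrary.
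\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and results}
On large scales, a medium with weak microscopic disorder behaves like a deterministic one. For a random Schr\"odinger operator this means that the bottom of the spectrum approaches that of an operator with averaged potential. The randomness reappears in the fluctuations of the eigenvalues, which Biskup, Fukushima and K\"onig~\cite{BFK} showed to be Gaussian. The purpose of this note is to derive their theorem by an elementary argument.

Fix $d\ge1$ and a nonempty bounded open set $D\subset\R^d$. For $\epsilon>0$ put
\[
D_\epsilon:=\bigl\{x\in\Z^d\colon \dist_\infty(\epsilon x,\R^d\setminus D)>\epsilon\bigr\},
\]
the distance being that of the maximum norm. A potential $\xi\colon D_\epsilon\to\R$ determines the Anderson Hamiltonian
\begin{equation}\label{H}
(H_{\epsilon,\xi}f)(x):=\epsilon^{-2}\sum_{y\colon|y-x|=1}\bigl[f(x)-f(y)\bigr]+\xi(x)f(x),\qquad x\in D_\epsilon,
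\end{equation}
where $f=0$ on $\Z^d\setminus D_\epsilon$. Its eigenvalues, repeated according to multiplicity, are $\lambda^{(1)}_{\epsilon,\xi}\le\lambda^{(2)}_{\epsilon,\xi}\le\cdots$. The potential is random, with a law that depends on $\epsilon$ as follows.

\begin{assumption}\label{ass}
For every $\epsilon>0$, the variables $\xi(x)$, $x\in D_\epsilon$, are independent, take values in $[a,b]$, and satisfy
\[
\E\xi(x)=U(\epsilon x),\qquad \Var\xi(x)=V(\epsilon x).
\]
Here the numbers $a<b$ and the bounded continuous functions $U\colon D\to\R$ and $V\colon D\to[0,\infty)$ do not depend on $\epsilon$.
\end{assumption}

Let $H:=-\Delta+U$ be the self-adjoint operator on $L^2(D)$ with form domain $\Sob$, the closure of $C_c^\infty(D)$ in the Sobolev norm. By Rellich's theorem, $\Sob$ embeds compactly in $L^2(D)$ for any bounded open $D$. Thus $H$ has eigenvalues $\lambda^{(1)}\le\lambda^{(2)}\le\cdots$ tending to infinity, with an orthonormal basis of real eigenfunctions $\varphi^{(1)},\varphi^{(2)},\dots$. The first result is a law of large numbers, which we obtain along the way.

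\begin{theorem}\label{LLN}
If Assumption~\ref{ass} holds, then $\lambda^{(k)}_{\epsilon,\xi}\to\lambda^{(k)}$ in probability as $\epsilon\downarrow0$, for every $k\ge1$.
\end{theorem}

Our goal is the central limit theorem that goes with it.

\begin{theorem}\label{CLT}
Let Assumption~\ref{ass} hold, and let $\lambda^{(k_1)},\dots,\lambda^{(k_r)}$ be simple eigenvalues of $H$. As $\epsilon\downarrow0$, the vector
\[
\epsilon^{-d/2}\Bigl(\lambda^{(k_i)}_{\epsilon,\xi}-\E\lambda^{(k_i)}_{\epsilon,\xi}\Bigr)_{i=1,\dots,r}
\]
converges in law to a centered Gaussian vector with covariances
\[
\sigma^2_{ij}=\int_D\varphi^{(k_i)}(y)^2\,\varphi^{(k_j)}(y)^2\,V(y)\dd y .
\]
\end{theorem}

These are Theorems~1.2 and~1.4 of~\cite{BFK}, the latter being the main result of that paper. There $\partial D$ is also required to be $C^{1,\alpha}$, and $V$ to be positive. We need neither condition.

\subsection{Idea of the proof}
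Let $B_x:=\epsilon x+[0,\epsilon)^d$ be the cell of the site $x$. We will show that the fluctuation of an eigenvalue is, to leading order, linear in the potential.

\begin{theorem}\label{lin}
Let Assumption~\ref{ass} hold and let $\lambda^{(k)}$ be simple. Then $\varphi^{(k)}$ is bounded, and
\[
\Var\biggl(\lambda^{(k)}_{\epsilon,\xi}-\sum_{x\in D_\epsilon}\xi(x)\int_{B_x}\varphi^{(k)}(y)^2\dd y\biggr)=o(\epsilon^d),\qquad\epsilon\downarrow0 .
\]
\end{theorem}

Theorem~\ref{CLT} follows at once, because the terms of the sum are independent.

To prove Theorem~\ref{lin}, we pass to the sum of the $k$ lowest eigenvalues. This is a concave function of $\xi$. A supergradient is given by the \emph{density}, by which we mean the sum of the squares of the first $k$ eigenfunctions. Subtracting a linear function preserves concavity, and we choose it so that the supergradient becomes the difference between the random density and the continuum one. Now the variance of a concave function of bounded independent variables is at most a constant times the mean square of its supergradient. It therefore suffices to prove that the densities converge in $L^2$. No rate is needed, so a compactness argument will do.

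\subsection{Outline}
Section~\ref{sec2} compares this argument with earlier ones and records the sources of its ingredients. Convergence of the densities, and with it Theorem~\ref{LLN}, is the subject of Section~\ref{sec3}. Section~\ref{sec4} contains the variance estimate and the proof of Theorem~\ref{lin}. Theorem~\ref{CLT} is deduced in Section~\ref{sec5}.

\section{Earlier work}\label{sec2}

\subsection{The martingale proof}
In~\cite{BFK} the potential is revealed one site at a time and the martingale central limit theorem is applied. Each martingale increment is an integral of the squared eigenfunction over the values of one variable $\xi(x)$, so the eigenfunction has to be followed while $\xi(x)$ varies. This is done by a rank-one perturbation formula and an estimate of the reduced Green function. That estimate holds on an event where the spectral gaps stay open, whose probability is controlled by Talagrand's inequality. The sequel~\cite{BFK2} extends the theorem to unbounded potentials, using in addition truncation and Moser iteration. These are the only proofs of Theorem~\ref{CLT} in all dimensions that we know of.

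All the steps just listed are replaced here by Proposition~\ref{var}. The saving comes from the one-sided form of the Efron--Stein inequality, which involves the eigenfunctions only at the sampled potential. We never ask how they change with $\xi(x)$. Section~\ref{sec3} also dispenses with the boundary regularity of eigenfunctions, the block averaging and the large deviation bound used in~\cite{BFK} for the continuum limit.

We do take three ideas from~\cite{BFK}. The first is to work with sums of eigenvalues, and the inequality~\eqref{concave} appears there in the proof of a concentration bound. The second is to bound eigenfunctions by a random walk, our Lemma~\ref{bounds} being a discrete-time version of their Lemma~3.2. The third is that the fluctuations should be linear in $\xi$; Theorem~\ref{lin} is implicit in their Sections~1.2 and~5. None of their results is used. We do not reprove their concentration bound or their theorem on the kinetic energy, and we do not treat unbounded potentials.

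\subsection{Homogenization}
Bal~\cite{Bal} obtained Gaussian fluctuations for a continuum model in $d\le3$ by expanding the resolvent. Duerinckx~\cite{Due} treated divergence-form operators with coefficients built from a Gaussian field. He approximates the centered eigenvalue by an explicit random integral, with a rate, using Malliavin calculus and quantitative homogenization theory. A recent preprint of Biskup and Fukushima~\cite{BF} concerns eigenvalue fluctuations in the crushed ice problem. That is a different model, and we have not compared its proofs with ours. The compactness method of Section~\ref{sec3} is classical for finite difference schemes and goes back to Courant, Friedrichs and Lewy~\cite{CFL}.

\subsection{Linearization by variance inequalities}
It is a known strategy to prove a central limit theorem by applying the Efron--Stein inequality to a functional minus its linear approximation. The closest model for our argument is the work of del Barrio and Loubes~\cite{dBL} on optimal transport costs, where the strategy is combined with a variational formula and qualitative convergence of the optimizers. Li, Garc\'ia Trillos, Li and Suchan~\cite{LGLS} use Efron--Stein in proving central limit theorems for eigenvalues of graph Laplacians on point clouds. The computation in Proposition~\ref{var} is the standard proof of the convex Poincar\'e inequality; see~\cite[Chapter~3]{BLM}. Our contribution is the observation that these tools, applied to sums of eigenvalues, give all of Theorem~\ref{CLT}.

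\section{Passage to the continuum}\label{sec3}

\subsection{Notation}
Functions on $D$ are extended by zero, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^d)$. We identify $f\colon D_\epsilon\to\R$ with the step function that equals $f(x)$ on $B_x$ for $x\in D_\epsilon$ and vanishes elsewhere. This applies to $\xi$ as well. Such step functions form a subspace $S_\epsilon\subset L^2(D)$, on which $\|f\|^2=\epsilon^d\sum_xf(x)^2$. With $\partial_i^\epsilon f(y):=\epsilon^{-1}[f(y+\epsilon e_i)-f(y)]$, summation by parts gives
\begin{equation}\label{form}
\langle f,H_{\epsilon,\xi}f\rangle=\sum_{i=1}^d\|\partial_i^\epsilon f\|^2+\langle\xi,f^2\rangle,\qquad f\in S_\epsilon .
\end{equation}

For $f\in L^2(D)$ let $w_x(f):=\int_{B_x}f$. Then, by Cauchy--Schwarz for the second relation,
\begin{equation}\label{weights}
\langle\xi,f\rangle=\sum_{x\in D_\epsilon}\xi(x)w_x(f),\qquad
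\sum_{x\in D_\epsilon}w_x(f)^2\le\epsilon^d\|f\|^2 .
\end{equation}
For bounded continuous $\psi$ on $D$, define $\psi_\epsilon\in S_\epsilon$ by $\psi_\epsilon(x):=\psi(\epsilon x)$. The cells $B_x$, $x\in D_\epsilon$, cover any given compact subset of $D$ once $\epsilon$ is small. Hence $\psi_\epsilon\to\psi$ boundedly and pointwise in $D$.

Let $g^{(j)}_{\epsilon,\xi}\in S_\epsilon$ be real eigenfunctions for the eigenvalues $\lambda^{(j)}_{\epsilon,\xi}$, orthonormal in $L^2(D)$. We take them Borel in $\xi$, for instance by applying Gram--Schmidt to the columns of the spectral projections. The eigenvalue sums and the densities are
\[
\Lambda^{(k)}_{\epsilon,\xi}:=\sum_{j=1}^k\lambda^{(j)}_{\epsilon,\xi},\qquad
\rho^{(k)}_{\epsilon,\xi}:=\sum_{j=1}^k\bigl(g^{(j)}_{\epsilon,\xi}\bigr)^2,\qquad
\rho^{(k)}:=\sum_{j=1}^k\bigl(\varphi^{(j)}\bigr)^2 .
\]
We always assume $\epsilon$ so small that $|D_\epsilon|\ge k$.

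\subsection{A priori bounds}
We first bound the eigenvalues and eigenfunctions uniformly in the potential.

\begin{lemma}\label{bounds}
For each $k\ge1$ there are $C,\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$ and all $\xi\in[a,b]^{D_\epsilon}$,
\[
a\le\lambda^{(k)}_{\epsilon,\xi}\le C,\qquad \bigl\|g^{(k)}_{\epsilon,\xi}\bigr\|_\infty\le C .
\]
\end{lemma}

\begin{proof}
Write $\lambda$ and $g$ for the eigenvalue and eigenfunction. For small $\epsilon$, the set $D_\epsilon$ contains a lattice cube of side $L\ge c/\epsilon$, with $c=c(D)>0$. The negative lattice Laplacian on this cube has Dirichlet eigenvalues $\sum_{i=1}^d4\sin^2\frac{\pi n_i}{2L+2}$, where $1\le n_i\le L$. So \eqref{form} and the min-max principle give $a\le\lambda\le b+d\pi^2k^2/c^2$.

Let $P$ be the transition matrix of simple random walk on $\Z^d$. The eigenvalue equation reads
\[
(Pg)(x)=\Bigl(1-\epsilon^2\,\frac{\lambda-\xi(x)}{2d}\Bigr)g(x),\qquad x\in D_\epsilon .
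\]
Thus $(1-K\epsilon^2)|g|\le P|g|$ on $D_\epsilon$, for a constant $K>0$ independent of $\epsilon$ and $\xi$. The same holds off $D_\epsilon$, where $g=0$. For $K\epsilon^2<1$, we iterate $m:=\lceil\epsilon^{-2}\rceil$ times and apply Cauchy--Schwarz:
\[
(1-K\epsilon^2)^{2m}g(x)^2\le\sum_yP^m(x,y)^2\,\sum_yg(y)^2=P^{2m}(0,0)\,\epsilon^{-d}.
\]
By P\'olya's estimate $P^{2m}(0,0)\le C_d\,m^{-d/2}$ (see~\cite[Chapter~2]{LL}), the right side is at most $C_d$. Since $(1-K\epsilon^2)^{2m}\to e^{-2K}$, the lemma follows.
\end{proof}

\subsection{Interpolation and compactness}
Averaging over a cube transfers Rellich's theorem to the lattice.

\begin{lemma}\label{compact}
Let $\epsilon_n\downarrow0$ and $f_n\in S_{\epsilon_n}$. If $\|f_n\|+\sum_i\|\partial_i^{\epsilon_n}f_n\|$ is bounded, then a subsequence of $(f_n)$ converges in $L^2(D)$ to an element of $\Sob$.
\end{lemma}

\begin{proof}
For $f\in S_\epsilon$ set $\tilde f(y):=\int_{[0,1]^d}f(y+\epsilon z)\dd z$. This function is Lipschitz and is supported in $\epsilon D_\epsilon+[-\epsilon,\epsilon]^d$, a compact subset of $D$. Hence $\tilde f\in\Sob$. The derivative $\partial_i\tilde f(y)$ is the average of $\partial_i^\epsilon f(y+\epsilon z)$ over the face $\{z_i=0\}$ of the unit cube, so $\|\partial_i\tilde f\|\le\|\partial_i^\epsilon f\|$.

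For $t\in[0,1]$, the difference $f(y+t\epsilon e_i)-f(y)$ is either $0$ or $\epsilon\,\partial_i^\epsilon f(y)$. Shifting one coordinate at a time and averaging, we get $\|\tilde f-f\|\le\epsilon\sum_i\|\partial_i^\epsilon f\|$.

Thus $\|\tilde f_n-f_n\|\to0$ and $(\tilde f_n)$ is bounded in $\Sob$. A subsequence of $(\tilde f_n)$ converges weakly in $\Sob$ and, by Rellich's theorem, strongly in $L^2(D)$.
\end{proof}

\subsection{Convergence of eigenvalues and densities}
The continuum limit is a deterministic fact about weakly convergent potentials.

\begin{proposition}\label{det}
Let $\epsilon_n\downarrow0$, and let $\xi_n\in[a,b]^{D_{\epsilon_n}}$ converge to $U$ weakly in $L^2(D)$. Then $\lambda^{(k)}_{\epsilon_n,\xi_n}\to\lambda^{(k)}$ for every $k\ge1$. If $\lambda^{(k)}<\lambda^{(k+1)}$, then $\rho^{(k)}$ is bounded and $\rho^{(k)}_{\epsilon_n,\xi_n}\to\rho^{(k)}$ in $L^2(D)$.
\end{proposition}

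\begin{proof}
We abbreviate the subscript $\epsilon_n,\xi_n$ to $n$. Let $\psi\in C_c^\infty(D)$ and write $\psi_n:=\psi_{\epsilon_n}$. By Taylor's formula, $\psi_n\to\psi$ and $H_n\psi_n-\xi_n\psi_n\to-\Delta\psi$ uniformly. Since the $\xi_n$ are uniformly bounded and tend weakly to $U$, it follows that
\begin{equation}\label{consistent}
\psi_n\to\psi\ \text{ strongly}\quad\text{and}\quad H_n\psi_n\to H\psi\ \text{ weakly in }L^2(D).
\end{equation}

Let $E\subset C_c^\infty(D)$ be a subspace of dimension $j$. By \eqref{consistent}, the quadratic forms $\|\psi_n\|^2$ and $\langle\psi_n,H_n\psi_n\rangle$ on $E$ converge to $\|\psi\|^2$ and $\langle\psi,H\psi\rangle$. The convergence is uniform on the unit sphere of $E$, as the dimension is finite. The min-max principle therefore gives
\begin{equation}\label{upper}
\limsup_{n\to\infty}\lambda^{(j)}_n\le\inf_E\ \max_{\psi\in E,\,\|\psi\|=1}\langle\psi,H\psi\rangle=\lambda^{(j)},
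\end{equation}
where the equality holds because $C_c^\infty(D)$ is dense in $\Sob$.

By \eqref{form} and Lemma~\ref{bounds}, $\sum_i\|\partial_i^{\epsilon_n}g_n^{(j)}\|^2\le\lambda_n^{(j)}-a$ is bounded in $n$. By Lemma~\ref{compact}, every subsequence thus has a further subsequence along which
\[
\lambda_n^{(j)}\to\mu_j\quad\text{and}\quad g_n^{(j)}\to h_j\ \text{ in }L^2(D),\qquad j=1,\dots,k .
\]
Here $\mu_1\le\dots\le\mu_k$, and the $h_j$ are orthonormal and lie in $\Sob$. Using \eqref{consistent} to pass to the limit in $\langle g_n^{(j)},H_n\psi_n\rangle=\lambda_n^{(j)}\langle g_n^{(j)},\psi_n\rangle$, we find
\[
\langle h_j,H\psi\rangle=\mu_j\langle h_j,\psi\rangle,\qquad\psi\in C_c^\infty(D).
\]
Since $h_j\in\Sob$, this says that $h_j$ is an eigenfunction of $H$ with eigenvalue $\mu_j$. So $H$ has at least $j$ eigenvalues not exceeding $\mu_j$, that is, $\lambda^{(j)}\le\mu_j$. In view of \eqref{upper}, $\mu_j=\lambda^{(j)}$.

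If $\lambda^{(k)}<\lambda^{(k+1)}$, then $h_1,\dots,h_k$ must be an orthonormal basis of the span of $\varphi^{(1)},\dots,\varphi^{(k)}$. An orthogonal change of basis preserves the sum of squares, so $\rho_n^{(k)}\to\sum_jh_j^2=\rho^{(k)}$ in $L^1(D)$. The $\rho_n^{(k)}$ are uniformly bounded by Lemma~\ref{bounds}. Hence $\rho^{(k)}$ is bounded and the convergence also holds in $L^2(D)$. As the limits of $\lambda_n^{(k)}$ and $\rho_n^{(k)}$ do not depend on the subsequence, the proof is complete.
\end{proof}

The random potential satisfies the hypothesis of Proposition~\ref{det} by the law of large numbers.

\begin{corollary}\label{dens}
Let Assumption~\ref{ass} hold and suppose $\lambda^{(k)}<\lambda^{(k+1)}$. Then $\rho^{(k)}$ is bounded, and $\E\|\rho^{(k)}_{\epsilon,\xi}-\rho^{(k)}\|^2\to0$ as $\epsilon\downarrow0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{LLN} and Corollary~\ref{dens}]
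It suffices to argue along sequences $\epsilon_n\downarrow0$ with $\sum_n\epsilon_n^d<\infty$, since every sequence tending to zero has such a subsequence. Realize the corresponding potentials $\xi_n$ on one probability space. For $f\in L^2(D)$, independence and \eqref{weights} give
\[
\E\langle\xi_n,f\rangle=\langle U_{\epsilon_n},f\rangle\to\langle U,f\rangle,\qquad
\Var\langle\xi_n,f\rangle\le(b-a)^2\epsilon_n^d\|f\|^2 .
\]
The variances are summable, so $\langle\xi_n,f\rangle\to\langle U,f\rangle$ almost surely. Let $f$ run through a countable dense set. As the $\xi_n$ are uniformly bounded, we conclude that almost surely $\xi_n\to U$ weakly in $L^2(D)$. Both claims now follow from Proposition~\ref{det}, the second with the help of Lemma~\ref{bounds} and bounded convergence.
\end{proof}

\section{Variance estimate}\label{sec4}

We use two classical results. \emph{Ky Fan's principle}~\cite{Fan} states that the sum of the $k$ lowest eigenvalues of a real symmetric matrix $A$ is the minimum of $\sum_{j=1}^k\langle h_j,Ah_j\rangle$ over orthonormal $h_1,\dots,h_k$. The \emph{Efron--Stein inequality} (\cite{ES}; see~\cite[Theorem~3.1]{BLM}) states that, for a bounded measurable function $F$ of finitely many independent variables $\xi(x)$,
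\begin{equation}\label{efron}
\Var F(\xi)\le\frac12\sum_x\E\bigl[(F(\xi^x)-F(\xi))^2\bigr]=\sum_x\E\bigl[(F(\xi^x)-F(\xi))_+^2\bigr].
\end{equation}
Here $\xi^x$ is $\xi$ with $\xi(x)$ replaced by an independent copy, and $t_+:=\max\{t,0\}$. The equality holds because the pair $(\xi,\xi^x)$ is exchangeable.

The next bound is the heart of the proof. It needs no spectral gap.

\begin{proposition}\label{var}
Under Assumption~\ref{ass}, for every $k\ge1$ and every deterministic $f\in L^2(D)$,
\[
\Var\bigl(\Lambda^{(k)}_{\epsilon,\xi}-\langle\xi,f\rangle\bigr)\le(b-a)^2\,\epsilon^d\;\E\bigl\|\rho^{(k)}_{\epsilon,\xi}-f\bigr\|^2 .
\]
\end{proposition}

\begin{proof}
For any two potentials $\xi$ and $\eta$, Ky Fan's principle gives
\begin{equation}\label{concave}
\Lambda^{(k)}_{\epsilon,\eta}\le\sum_{j=1}^k\bigl\langle g^{(j)}_{\epsilon,\xi},H_{\epsilon,\eta}\,g^{(j)}_{\epsilon,\xi}\bigr\rangle
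=\Lambda^{(k)}_{\epsilon,\xi}+\bigl\langle\eta-\xi,\rho^{(k)}_{\epsilon,\xi}\bigr\rangle .
\end{equation}
Put $F(\xi):=\Lambda^{(k)}_{\epsilon,\xi}-\langle\xi,f\rangle$ and take $\eta:=\xi^x$. Then
\[
F(\xi^x)-F(\xi)\le\bigl\langle\xi^x-\xi,\rho^{(k)}_{\epsilon,\xi}-f\bigr\rangle\le(b-a)\,\bigl|w_x\bigl(\rho^{(k)}_{\epsilon,\xi}-f\bigr)\bigr| .
\]
Insert this on the right of \eqref{efron} and sum over $x$ using \eqref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
Set $R_\ell:=\Lambda^{(\ell)}_{\epsilon,\xi}-\langle\xi,\rho^{(\ell)}\rangle$ for $\ell\ge1$, and $R_0:=0$. If $\lambda^{(\ell)}<\lambda^{(\ell+1)}$, then Proposition~\ref{var} with $f=\rho^{(\ell)}$ and Corollary~\ref{dens} yield $\Var R_\ell=o(\epsilon^d)$. Since $\lambda^{(k)}$ is simple, this bound holds for both $\ell=k-1$ and $\ell=k$. Hence it holds for
\[
R_k-R_{k-1}=\lambda^{(k)}_{\epsilon,\xi}-\bigl\langle\xi,(\varphi^{(k)})^2\bigr\rangle ,
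\]
as claimed. Finally, $(\varphi^{(k)})^2\le\rho^{(k)}$ is bounded by Corollary~\ref{dens}.
\end{proof}

\section{The central limit theorem}\label{sec5}

Only a sum of independent variables is left to consider.

\begin{proof}[Proof of Theorem~\ref{CLT}]
Fix $t_1,\dots,t_r\in\R$ and let $f:=\sum_it_i(\varphi^{(k_i)})^2$. By Theorem~\ref{lin}, $f$ is bounded and $\epsilon^{-d/2}\sum_it_i\bigl(\lambda^{(k_i)}_{\epsilon,\xi}-\E\lambda^{(k_i)}_{\epsilon,\xi}\bigr)$ differs from
\[
Y_\epsilon:=\epsilon^{-d/2}\sum_{x\in D_\epsilon}\bigl(\xi(x)-U(\epsilon x)\bigr)w_x(f)
\]
by a random variable that tends to zero in mean square. The summands of $Y_\epsilon$ are independent, centered and bounded by $(b-a)\|f\|_\infty\epsilon^{d/2}$, so Lindeberg's condition holds.

Let $\bar f_\epsilon\in S_\epsilon$ take the value $\epsilon^{-d}w_x(f)$ on $B_x$. By Lebesgue's differentiation theorem, $\bar f_\epsilon\to f$ almost everywhere in $D$. Bounded convergence then gives
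\[
\Var Y_\epsilon=\int_DV_\epsilon\,\bar f_\epsilon^{\,2}\ \longrightarrow\ \int_DVf^2=\sum_{i,j=1}^rt_it_j\sigma^2_{ij}.
\]
By the Lindeberg--Feller theorem, $Y_\epsilon$ converges in law to a centered normal variable with this variance, understood as the constant $0$ if the variance vanishes. The Cram\'er--Wold device finishes the proof.
\end{proof}

\begin{remark}
Simplicity entered only through the gaps on either side of $\lambda^{(k)}$. If $\lambda^{(\ell+1)}=\dots=\lambda^{(k)}$ lists all copies of a multiple eigenvalue, the same proof applied to $R_k-R_\ell$ shows that Theorems~\ref{CLT} and~\ref{lin} hold for the sum $\sum_{j=\ell+1}^k\lambda^{(j)}_{\epsilon,\xi}$. The squared eigenfunction is then replaced by $\sum_{j=\ell+1}^k(\varphi^{(j)})^2$.
\end{remark}

\end{document}
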